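\documentclass[12pt]{article}
\begin{document}
\pagestyle{plain}

\begin{center}
{\large \textbf{Satellite E\"{o}tv\"{o}s Limit on the Weight of Zero-point
Vacuum Energy from the Displacement of the Higgs Field in Matter}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A test mass displaces the Higgs field, and so changes the zero-point energy
of the fields that obtain their mass from it. We derive a sum rule for this
change, which has the equation of state $p=-\rho$ of a cosmological constant.
At one loop, with a cutoff of at least 1 TeV, it exceeds $0.22$ of the rest
energy of aluminum, compared with the electromagnetic estimate
$1.6\times 10^{-14}$ on which a satellite test of the weak equivalence
principle (WEP) was based. The final MICROSCOPE result then limits the
fraction $\epsilon$ of the zero-point energy that has no weight to
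$|\epsilon|<6\times 10^{-12}$. Published limits, from loop energies that are
not of vacuum form, are of order $10^{-6}$, and become about $10^{-9}$ when
rescaled to the same data. Solutions of the cosmological constant problem that
make the local zero-point energy weightless, while the classical potential
keeps its weight, are excluded. Those that remove only a spacetime constant
are unaffected.
\end{abstract}

\vskip 0.3 true in

One proposed explanation of the small cosmological constant is that gravity
does not respond to zero-point energy. In Moffat's nonlocal
model~\cite{Moffat}, a form factor switches off the coupling of gravitons to
vacuum loops above $\Lambda_{\mathrm{Gvac}}\sim 10^{-3}$ eV, while ordinary
matter is left alone up to a scale $\Lambda_M\sim 1-10$ TeV. Moffat and
Gillies~\cite{MG} argued that the zero-point energy inside a test mass would
then violate the weak equivalence principle (WEP), and they proposed a
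satellite experiment to measure the violation to 1\%. We shall show that their
hypothesis implies a signal eleven orders of magnitude larger than they
estimated, and that existing data test it to a few parts in $10^{12}$.

In the standard model the cosmological constant is the value of a function.
Let $h$ be the Higgs field, with vacuum value $v=246.2$ GeV and mass
$m_H=125.2$ GeV, and set $\hbar=c=1$. The effective potential is
\begin{equation}\label{V}
V(h)=V_0(h)+\rho_{\mathrm{vac}}(h),\qquad V'(v)=0,\qquad V''(v)=m_H^2,
\end{equation}
where the classical potential $V_0$ includes the bare cosmological constant,
$\rho_{\mathrm{vac}}$ is the zero-point energy density, and the last equality
holds at leading order. Observation requires
$\lambda_{\mathrm{eff}}/8\pi G=V(v)$ to be of order $10^{-47}\,\mathrm{GeV}^4$,
some 55 orders of magnitude below the electroweak contributions to
$\rho_{\mathrm{vac}}$~\cite{Weinberg}. Only the sum in (\ref{V}) is stationary
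at $v$. The zero-point energy by itself has a slope, which we write as
\begin{equation}\label{Kdef}
\rho'_{\mathrm{vac}}(v)=-K\,m_H^2v .
\end{equation}
In general relativity the division of $V$ into two parts has no observable
consequence. If the parts have different weights, the dimensionless number $K$
becomes observable.

Earlier tests have relied on electromagnetic effects. Ross~\cite{Ross} counted
the photon modes below 15.5 eV that are excluded from aluminum, and obtained
$1.6\times 10^{-14}$ of the rest energy. This is the signal adopted in
ref.~\cite{MG}. Polchinski~\cite{Polchinski} observed that E\"{o}tv\"{o}s
experiments weigh the electron loop correction to the nuclear Coulomb energy
to one part in $10^6$, and remarked that quark loops give a larger effect.
Mass\'{o}~\cite{Masso} obtained $3\times 10^{-6}$ from the Lamb shift of
protons in nuclei. As Martin~\cite{Martin} has stressed, such loop energies
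need not have the stress tensor of a cosmological constant, so that the
inference to the vacuum is indirect. The same reservation applies to the
Casimir energy that the Archimedes experiment aims to weigh~\cite{Archimedes}.
Shifts of the vacuum energy proper have been sought instead in possible phase
transitions inside neutron stars~\cite{Bellazzini}.

The best test of the WEP now comes from the MICROSCOPE
satellite~\cite{Touboul}. It compared a Ti/Al/V alloy (90/6/4) with a Pt/Rh
alloy (90/10), and found the E\"{o}tv\"{o}s parameter
\begin{equation}\label{micro}
\eta(\mathrm{Ti},\mathrm{Pt})=[-1.5\pm 2.3\,(\mathrm{stat})
\pm 1.5\,(\mathrm{syst})]\times 10^{-15}.
\end{equation}
Adding the errors in quadrature, and taking the magnitude of the central value
plus two standard deviations, we shall use $|\eta|<7.0\times 10^{-15}$. With
this input the arguments of Mass\'{o} and Polchinski would give limits of
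order $10^{-8}$ and $10^{-9}$, respectively. These are the figures to be
improved on.

The ingredients of our argument are known separately.
Sundrum~\cite{Sundrum} noted that zero-point energy acquires an objective
meaning when masses come from a field that varies in space, and
Polchinski~\cite{Polchinski} posed its dependence on the Higgs field as a
challenge for theories of the cosmological constant. A dependence of $v$ on
metric perturbations through the one-loop potential was considered by Maroto
and Prada~\cite{Maroto}. Piazza and Pospelov~\cite{Piazza} showed that a light
scalar mixing with the Higgs boson violates the WEP, and the mixing mechanism
below is analogous to theirs. What we add, and have not found in earlier work,
is that an ordinary test mass already contains a large, calculable shift of
the vacuum energy, and that this shift has been weighed.

\vskip 0.15 true in

We first obtain the zero-point energy of a body. Let $u(\mathbf{x};h)$ be the
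energy density of its electrons, light quarks, gluons and photons, measured
from that of empty space, and let $M(h)$ be its mass when the Higgs field is
held at a uniform value $h$. By the Hellmann--Feynman theorem,
\begin{equation}\label{HF}
\int d^3x\,\frac{\partial u}{\partial h}\bigg|_{h=v}=M'(v)=\frac{qM}{v},
\qquad q\equiv\frac{\partial\ln M}{\partial\ln v}.
\end{equation}
We shall find $q\simeq 0.29$. In a weak static Newtonian potential $\Phi$, the
energy of the body and the Higgs field is
\begin{equation}\label{E}
E=\int d^3x\,\Bigl\{(1+\Phi)\Bigl[\frac{1}{2}(\nabla h)^2+V(h)
+u(\mathbf{x};h)\Bigr]-\Phi\,W(h)\Bigr\},
\end{equation}
less the same expression for empty space. Here $W$ is the energy density that
has no weight. The hypothesis to be tested is
\begin{equation}\label{hyp}
W(h)=\epsilon\,\rho_{\mathrm{vac}}(h).
\end{equation}
General relativity has $\epsilon=0$, and weightless zero-point energy has
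$\epsilon=1$. As in refs.~\cite{Ross,Masso}, $\epsilon$ is a phenomenological
anomaly of the passive gravitational mass. All other forms of energy are taken
to fall normally.

At $\Phi=0$, varying (\ref{E}) with $h=v+\delta h$ gives
\begin{equation}\label{eom}
(-\nabla^2+m_H^2)\,\delta h=-\frac{\partial u}{\partial h}.
\end{equation}
At nuclear density, $u\simeq 1.2\times 10^{-3}\,\mathrm{GeV}^4$, we have
$|\delta h|/v\simeq qu/(m_H^2v^2)\simeq 4\times 10^{-13}$. The ratio stays
below $10^{-11}$ even at ten times this density, so the linearization is very
accurate. Since $\delta h$ decays exponentially outside the body, the
Laplacian drops out when (\ref{eom}) is integrated over space. With
(\ref{HF}) we obtain
\begin{equation}\label{intdh}
\int d^3x\,\delta h=-\frac{qM}{m_H^2v}.
\end{equation}
Multiplying by (\ref{Kdef}) yields the sum rule
\begin{equation}\label{sum}
E_{\mathrm{vac}}\equiv\int d^3x\,
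[\rho_{\mathrm{vac}}(h)-\rho_{\mathrm{vac}}(v)]=Kq\,M .
\end{equation}
The displacement of the field is minute, but it multiplies an energy density
of electroweak size, and the Higgs mass cancels between (\ref{Kdef}) and
(\ref{intdh}). The result does not depend on the shape or the density of the
body. The classical potential changes by $-KqM$, which is why
$E_{\mathrm{vac}}$ is invisible in the inertial mass.

The energy (\ref{sum}) comes from the term
$-\int d^4x\sqrt{-g}\,\rho_{\mathrm{vac}}(h)$ of the effective action. Its
stress tensor is therefore $\rho_{\mathrm{vac}}g_{\mu\nu}$, with $p=-\rho$ at
every point, and it is a change in the very quantity that poses the
cosmological constant problem. It is dominated by the top quark and the
electroweak bosons, whose Compton wavelengths are much shorter than a nucleon.
Corrections involving gradients of $h$ are of relative order
$(1\,\mathrm{GeV}/m_W)^2\sim 10^{-4}$, and those linear in $\delta h$ are
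total derivatives that do not contribute to (\ref{sum}).

Next we find the weight. At $\Phi=0$ the energy (\ref{E}) is stationary with
respect to $h$ and to the state of the matter. Its change to first order in
$\Phi$ is thus the explicit $\Phi$ term, evaluated on the unperturbed
solution. For a small body at $\mathbf{X}$ this gives
$E=M+m_g\Phi(\mathbf{X})$, and hence a force $-m_g\nabla\Phi$, with
\begin{equation}\label{mg}
m_g=M-\int d^3x\,[W(h)-W(v)]=M(1-\epsilon Kq).
\end{equation}
There is a simple check. In empty space the minimum of $(1+\Phi)V-\Phi W$ is
moved by
\begin{equation}\label{dv}
\frac{\delta v}{v}=\frac{\Phi W'(v)}{m_H^2v}=-\epsilon K\Phi ,
\end{equation}
and a body placed in this vacuum has energy
$(1+\Phi)M(v+\delta v)=M+M(1-\epsilon Kq)\Phi$, in agreement with (\ref{mg}).
For two bodies $a$ and $b$, with mean charge $\bar q$, it follows that
\begin{equation}\label{eta}
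\eta(a,b)=-\frac{\epsilon K\,(q_a-q_b)}{1-\epsilon K\bar q}.
\end{equation}
For $q_a\neq q_b$ a null result requires $\epsilon K$ to be small, and the
denominator can then be dropped.

\vskip 0.15 true in

We now calculate $K$. In the model of refs.~\cite{Moffat,MG} the Euclidean
propagators carry the factor $\exp[-(k^2+m^2)/\Lambda_M^2]$. The one-loop
potential~\cite{CW} whose derivatives are built from these propagators is
\begin{equation}\label{CW}
\rho_{\mathrm{vac}}(h)=-\frac{1}{32\pi^2}\sum_i n_i
\int_{1/\Lambda_M^2}^{\infty}\frac{ds}{s^3}\,e^{-sm_i^2(h)} .
\end{equation}
In Landau gauge $n_i=-12,\,6,\,3,\,1,\,3$ for the top quark and the $W$, $Z$,
Higgs and Goldstone bosons. The values of $h\,dm_i^2/dh$ at $h=v$ are
$2m_t^2$, $2m_W^2$, $2m_Z^2$, $3m_H^2$ and $m_H^2$. The lighter fermions add a
small term with the sign of the top quark, and we omit them. Differentiating
(\ref{CW}), we get
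\begin{equation}\label{K}
K=\frac{\Lambda_M^2}{16\pi^2m_H^2v^2}\Bigl[12m_t^2I_t-6m_W^2I_W-3m_Z^2I_Z
-\frac{3}{2}m_H^2(I_H+I_G)\Bigr],
\end{equation}
where
\begin{equation}
I_i=\int_1^\infty\frac{dy}{y^2}\,e^{-ym_i^2/\Lambda_M^2},\qquad 0<I_i\leq 1 .
\end{equation}
For large $\Lambda_M$ the bracket becomes the combination that Veltman found
in the radiative correction to the Higgs mass~\cite{Veltman}. In the $R_\xi$
gauges only $I_G$ changes, through the Goldstone masses, and it remains
between 0 and 1. A bound valid in all of them follows by replacing each
bosonic $I_i$ by 1. With $m_W=80.4$ GeV and $m_Z=91.2$ GeV, the bosonic terms
then total
\begin{equation}
B=6m_W^2+3m_Z^2+3m_H^2=1.108\times 10^5\ \mathrm{GeV}^2 .
\end{equation}
We take $m_t=145$ GeV, roughly the running mass at 1 TeV. This is
conservative, since the pole mass would raise $K$ by about 70\%. For
$\Lambda_M=1$ TeV we have $I_t=0.9097$, and $I_t$ increases with $\Lambda_M$.
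Using $16\pi^2m_H^2v^2=1.500\times 10^{11}\,\mathrm{GeV}^4$, we find
\begin{equation}\label{Kbound}
K\geq 0.79\,\Bigl(\frac{\Lambda_M}{1\,\mathrm{TeV}}\Bigr)^2
\qquad (\Lambda_M\geq 1\ \mathrm{TeV}).
\end{equation}

The Gaussian shape of the cutoff is not essential. Suppose instead that all
loops are cut off by a common function $f(k^2)\geq 0$, equal to 1 for
$k\leq k_1=1$ TeV and otherwise arbitrary. Bounding each bosonic factor
$k^2/(k^2+m_i^2)$ by 1 gives
\begin{equation}
16\pi^2m_H^2v^2K\geq\int_0^\infty dk^2\,f(k^2)
\Bigl[\frac{12m_t^2k^2}{k^2+m_t^2}-B\Bigr].
\end{equation}
The bracket is positive for $k>130$ GeV, so the modes above $k_1$ can only
increase the integral. Discarding them, we obtain
\begin{equation}\label{Kf}
K\geq\frac{(12m_t^2-B)k_1^2-12m_t^4\ln(1+k_1^2/m_t^2)}{16\pi^2m_H^2v^2}>0.80 .
\end{equation}

It remains to find $q$. A change of $v$ at fixed high-energy couplings scales
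all quark and lepton masses in proportion. It also changes the three-flavor
QCD scale $\Lambda_3$, because one-loop matching at the heavy quark thresholds
gives $\Lambda_3\propto(m_cm_bm_t)^{2/27}\propto v^{2/9}$~\cite{SVZ}. The mass
of an atom is $\Lambda_3$ times a function of $\alpha$ and of the ratios
$m_j/\Lambda_3\propto v^{7/9}$ for the light fermions. Therefore
\begin{equation}\label{q}
q=\frac{2}{9}+\frac{7}{9}\,Q,\qquad
Q=\sum_j\frac{\partial\ln M}{\partial\ln m_j}.
\end{equation}
We have dropped a term from $\partial\ln\alpha/\partial\ln v$, which is of
order $\alpha/\pi$ and changes the differences of $q$ used below by less than
1\%. Damour and Donoghue~\cite{DD} have calculated the contributions of
$j=u,d,e$. For an atom with charge $Z$, mass number $A$ and neutron excess
$\nu=(A-2Z)/A$, the sum of their Eqs.~(18)--(20) is
\begin{eqnarray}
Q&=&F_A\Bigl[0.093-\frac{0.036}{A^{1/3}}-0.020\,\nu^2
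-1.4\times 10^{-4}\,\frac{Z(Z-1)}{A^{4/3}}\nonumber\\
&&\qquad{}+0.0017\,\nu+5.5\times 10^{-4}\,\frac{Z}{A}\Bigr],\label{Q}
\end{eqnarray}
where $F_A$ is $A$ divided by the atomic mass in atomic mass units. They
estimate an uncertainty of 30\% in the nuclear binding coefficients. Following
them, we omit the strange quark, whose contribution to the nucleon mass is
nearly the same for all materials. Representing each element by its most
abundant isotope, we have
\begin{center}
\begin{tabular}{lccc}
\hline
Isotope & $Z$ & $F_A$ & $Q$\\
\hline
$^{9}$Be   & 4  & 0.99865 & 0.07569\\
$^{27}$Al  & 13 & 1.00068 & 0.08109\\
$^{48}$Ti  & 22 & 1.00109 & 0.08307\\
$^{51}$V   & 23 & 1.00110 & 0.08323\\
$^{63}$Cu  & 29 & 1.00112 & 0.08386\\
$^{103}$Rh & 45 & 1.00092 & 0.08496\\
$^{195}$Pt & 78 & 1.00018 & 0.08582\\
\hline
\end{tabular}
\end{center}

For aluminum $q=0.285$, so that (\ref{sum}) and (\ref{Kbound}) give
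$E_{\mathrm{vac}}/M>0.22$. For the aluminum and copper pair of
ref.~\cite{MG}, $q_{\mathrm{Al}}-q_{\mathrm{Cu}}=-2.15\times 10^{-3}$.
Weightless zero-point energy would thus produce
$|\eta|\geq 1.7\times 10^{-3}$, in place of $1.6\times 10^{-14}$.

For the MICROSCOPE alloys, the mass-weighted averages are $Q=0.08296$ and
$Q=0.08574$. Equations (\ref{eta}) and (\ref{micro}) then give
\begin{equation}\label{fit}
\eta(\mathrm{Ti},\mathrm{Pt})=2.16\times 10^{-3}\,\epsilon K,\qquad
\epsilon K=(-0.7\pm 1.3)\times 10^{-12}.
\end{equation}
Reducing the coefficient by 30\% to allow for the nuclear uncertainty, and
using $|\eta|<7.0\times 10^{-15}$, we obtain
\begin{equation}\label{epsK}
|\epsilon K|<4.7\times 10^{-12}.
\end{equation}
This limit does not depend on how $\rho_{\mathrm{vac}}$ is regularized.
Combining it with (\ref{Kbound}), we arrive at our main result,
\begin{equation}\label{main}
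|\epsilon|<6\times 10^{-12}\,\Bigl(\frac{1\,\mathrm{TeV}}{\Lambda_M}\Bigr)^2 .
\end{equation}
By (\ref{Kf}), the limit $6\times 10^{-12}$ also holds for every cutoff
function $f$ of the kind described above. For an anomaly common to all fields,
as in ref.~\cite{Moffat}, it improves on the published limits by five orders
of magnitude, and on their rescaling to the MICROSCOPE data by more than two.
If only one field is anomalous, its own term in (\ref{K}) takes the place of
$K$. At $\Lambda_M=1$ TeV the top, $W$ and $Z$ terms are $1.53$, $-0.25$ and
$-0.16$, and the limits are about $3\times 10^{-12}$, $2\times 10^{-11}$ and
$3\times 10^{-11}$.

The consequence for the cosmological constant problem does not require the
form (\ref{hyp}). Consider any $W(h)$ in (\ref{E}) that reduces the
gravitating part of the zero-point energy to the observed level, and is robust
to the modest extent that
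\begin{equation}\label{robust}
|\rho_{\mathrm{vac}}(h)-W(h)|\leq 10^{-47}\,\mathrm{GeV}^4
\quad\mbox{whenever}\quad |h-v|\leq 10^{-11}v .
\end{equation}
A form factor that removes all loop momenta above $\Lambda_{\mathrm{Gvac}}$,
whatever the local particle masses, has this property. The field in a test
mass lies in the stated range, so the integral in (\ref{mg}) differs from
$E_{\mathrm{vac}}$ by at most $2\times 10^{-47}\,\mathrm{GeV}^4$ times the
volume. The density of the lighter MICROSCOPE alloy is
$4.42\ \mathrm{g/cm^3}=1.9\times 10^{-17}\,\mathrm{GeV}^4$, so this difference
is about $10^{-30}M$ at most. Equation (\ref{eta}) therefore applies with
$\epsilon=1$ and predicts $|\eta(\mathrm{Ti},\mathrm{Pt})|>10^{-3}$, which is
$10^{11}$ times the experimental limit. \textit{For the standard model
zero-point energy with a cutoff of 1 TeV or more, no function $W$ satisfies
both (\ref{robust}) and the MICROSCOPE result.}

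\vskip 0.15 true in

One possible concern is the nuclear physics in (\ref{Q}). The largest
composition-dependent term is the one in $A^{-1/3}$. Its coefficient can be
eliminated with the torsion balance result
$\eta(\mathrm{Be},\mathrm{Ti})=(0.3\pm 1.8)\times 10^{-13}$~\cite{EotWash}.
The differences of $F_AA^{-1/3}$ for the two pairs are $0.2046$ and $0.1021$,
so the combination
\begin{equation}
\eta(\mathrm{Be},\mathrm{Ti})-2.00\,\eta(\mathrm{Ti},\mathrm{Pt})
=1.4\times 10^{-3}\,\epsilon K
\end{equation}
is independent of that coefficient. With the remaining coefficients as in
(\ref{Q}), it gives $|\epsilon K|<3\times 10^{-10}$. Clocks provide a check
that makes no use of nuclear binding energies. By (\ref{dv}),
$d\ln(m_p/m_e)/d\Phi=(1-q_p)\epsilon K\simeq 0.7\,\epsilon K$, where $q_p$ is
the value of $q$ for the proton. The measured value
$(7\pm 45)\times 10^{-8}$~\cite{Lange} gives $|\epsilon K|<2\times 10^{-6}$.
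Either check excludes $\epsilon=1$.

A second concern is that $K$ depends on the cutoff. This is unavoidable, for
$\rho_{\mathrm{vac}}$ does so as well, and a theory that assigns it a separate
weight has to say what it is. If power divergences are discarded, as in
dimensional regularization, the potential
$\sum_in_im_i^4[\ln(m_i^2/\mu^2)-c_i]/64\pi^2$, with constants $c_i$, gives
\begin{equation}
\frac{dK}{d\ln\mu}=-\frac{12m_t^4-6m_W^4-3m_Z^4-\frac{3}{2}m_H^4}
{8\pi^2m_H^2v^2}=-0.06 .
\end{equation}
Then $K$ vanishes at a single scale $\mu_0$, and (\ref{epsK}) becomes
$|\epsilon\ln(\mu/\mu_0)|<8\times 10^{-11}$. Higher orders and new particles
can change the value of $K$. To allow $\epsilon=1$, however, they or a
subtraction would have to cancel it to within $5\times 10^{-12}$, and that is
a further condition on the theory.

Natural extensions of the hypothesis strengthen the limit. If the pressure of
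the vacuum is exempted from gravity along with its energy, then in isotropic
coordinates $\rho$ is replaced by $\rho+3p=-2\rho$, and the signal doubles.
The anomaly might also extend to the gluon kinetic term induced by the top
loop, which contributes $\frac{2}{3}\ln(\Lambda_M/m_t)$ to $8\pi^2/g_s^2$.
Multiplying this by $1-\epsilon\Phi$ changes $\ln\Lambda_3$ by
$\frac{2}{27}\epsilon\Phi\ln(\Lambda_M/m_t)$. Comparison with (\ref{dv}) and
(\ref{q}) shows that $K$ is replaced in (\ref{fit}) by
$K+\frac{2}{21}\ln(\Lambda_M/m_t)$, so the two effects add.

Two classes of theory are not constrained. If the classical potential has its
own anomaly $\epsilon_0$, then $V_0'(v)=-\rho'_{\mathrm{vac}}(v)$ shows that
we have bounded $\epsilon-\epsilon_0$, and a common anomaly gives no signal at
first order in $\delta h$. If $W$ is a constant, it cancels from (\ref{mg}).
This is the situation in unimodular gravity~\cite{Weinberg}, in vacuum energy
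sequestering~\cite{KP} and in Sundrum's construction~\cite{Sundrum}, where
local changes of the vacuum energy keep their normal weight. The diagrammatic
rule of ref.~\cite{Moffat} joins this class if it is restricted to loops with
no matter attached to them in any way. In that case the Casimir energy of
aluminum also falls normally, and the signal of ref.~\cite{MG} is absent. What
we have excluded is the version in which the suppression applies to the local
zero-point energy, inside matter as well as outside it.

It is of some historical interest that the effect for $\epsilon=1$ is large
enough to have been seen long before the cosmological constant problem was
recognized. The torsion balance comparisons published by E\"{o}tv\"{o}s,
Pek\'{a}r and Fekete in 1922~\cite{EPF}, with a precision of several parts in
$10^9$, would have revealed it with five orders of magnitude to spare.

Future satellite experiments can improve the limit without any special
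optical properties of the test masses. What matters is the difference in $q$,
which is large between light and heavy nuclei. For beryllium and platinum it
is $7.9\times 10^{-3}$, so a mission reaching the level $\eta\sim 10^{-17}$
envisaged in ref.~\cite{Touboul} would resolve
$\epsilon\sim 2\times 10^{-15}$. A second pair of materials would test the
composition dependence (\ref{Q}), and a clock comparison would test the
accompanying shift (\ref{dv}) of the Higgs field.

\end{document}
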